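\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\def\Mzn{\overline{M}_{0,n}}
\def\Mza{\overline{M}_{0,\cA}}
\def\Mzs{\overline{M}_{0,S}}

\begin{document}

\title[A short proof of Moon's theorem]
{A short proof of Moon's theorem on log canonical models of $\Mzn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moon proved that the birational model of $\Mzn$ defined by
$K+\sum a_i\psi_i$ is Hassett's moduli space with weights $a_i$.
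We derive this theorem, for all weights, by averaging one linear
relation in the Picard group of $\Mzn$. The proof needs no positivity
theorem for families of curves, no tautological classes on Hassett's
spaces, and no induction.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-introduction}

The moduli space $\Mzn$ of stable $n$-pointed rational curves has many
birational models that are moduli spaces themselves. Among them are
Hassett's spaces $\Mza$ (\cite{Hassett}). There is one for each
\emph{weight datum} $\cA=(a_1,\dots,a_n)$, meaning that the $a_i$ are
rational, $0<a_i\le 1$ and $\sum a_i>2$. From the viewpoint of Mori's
program, one wants to recover these spaces in the form
\[
	\Mzn(\Delta):=\proj\Big(\bigoplus_{l\ge 0}H^0(\Mzn,\cO(l\Delta))\Big)
\]
for a natural $\QQ$-divisor $\Delta$, with $l$ sufficiently divisible.

For equal weights this was done by Simpson (\cite{Simpson}) under the
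F-conjecture, and then unconditionally in
\cite{AlexeevSwinarski, FedorchukSmyth, KiemMoon}.
Fedorchuk (\cite{Fedorchuk1}) realized every Hassett space, in every
genus, as a log canonical model. Moon found a divisor which depends on
the weights in a particularly simple way.

\begin{theorem}[{Moon \cite[Theorem 1.4]{Moon2}}]\label{thm-intro}
For every weight datum $\cA=(a_1,\dots,a_n)$,
\[
	\Mzn\Big(K_{\Mzn}+\sum_{i=1}^n a_i\psi_i\Big)\cong\Mza .
\]
\end{theorem}

Moon's first proof (\cite{Moon1}) assumed the F-conjecture, which fails
for large $n$ according to a recent preprint of Alexeev (\cite{Alexeev}).
His unconditional proof (\cite{Moon2}) starts from push-forward,
pull-back and restriction formulas for tautological classes on $\Mza$.
It then combines the nefness of $\omega+\sum a_i\sigma_i$ on a family of
curves (\cite[Proposition 2.1]{Fedorchuk1}) with an effectivity lemma for
$2\omega+\sum\sigma_i$, proved by blowing the family up and down.
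One induction gives nefness and a second gives ampleness. The extension
to higher genus in \cite{Moon3} takes the genus zero case as an input,
and we know of no other proof.

The purpose of this note is to prove Theorem \ref{thm-intro} without
these ingredients. All computations are linear ones, in the Picard
groups of the unweighted moduli spaces.

\medskip

The argument runs as follows. As in \cite{Moon2}, write
$K_{\Mzn}+\sum a_i\psi_i=P+E$, where $E$ is an explicit effective divisor
contracted by the reduction morphism $\varphi:\Mzn\to\Mza$.
Each boundary stratum of $\Mzn$ is a product of spaces $\Mzs$.
On such a factor, every subset $T\subset S$ with one or two elements
gives a formula for the canonical class. We average this formula over a
random $T$. The outcome is that either $P$ is trivial and $\varphi$ is
constant on the factor, or $P$ restricts to a positive combination of
\emph{all} its boundary divisors. The inequality responsible for this
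is the union bound for probabilities. It follows quickly that $P$ is
the pull-back of an ample class on $\Mza$.

\medskip

Several parts of this plan come from earlier work. The divisor $E$ and
the reduction to an ampleness statement are Moon's. Proving nefness by
effective boundary expressions on strata is a standard method
(\cite{GKM}). The closest work in this respect is Fedorchuk's
\cite{Fedorchuk2}, which applies the relations \eqref{eqn-keel} below to
families of divisors closed under restriction; see also
\cite{CaveyGenlik} for the polytope of all such expressions.
Obtaining ampleness by perturbing boundary coefficients is an idea of
Fedorchuk and Smyth (\cite{FedorchukSmyth}), used again in
\cite{Fedorchuk1, Moon2}. Auxiliary weights with sum $2$ appear, as GIT
linearizations, in \cite{AlexeevSwinarski}. The random pair we use is
the one from systematic sampling (\cite{Madow}). Our contribution is the
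averaging argument for Proposition \ref{prop-dichotomy}.

\medskip

Section \ref{sec-preliminaries} lists the standard facts that we use,
and Section \ref{sec-proof} contains the proof. The ground field is
algebraically closed, and divisor classes are taken in $\Pic\otimes\QQ$.


\section{Some Preliminaries}\label{sec-preliminaries}

Put $[n]=\{1,\dots,n\}$. For a vector $x=(x_s)_{s\in S}$ and
$I\subset S$, write $x_I=\sum_{s\in I}x_s$. For a number $y$, write
$y_+=\max(y,0)$.

\subsection{Moduli spaces of weighted rational curves}\label{sec-hassett}

We need only the following facts from
\cite[Theorems 2.1 and 4.1, Proposition 4.5]{Hassett}.
The space $\Mza$ is a smooth projective variety, and there is a
birational \emph{reduction morphism}
\[
	\varphi:\Mzn\to\Mza .
\]
Call either side of a node of a stable rational curve a \emph{tail}.
Then $\varphi$ acts by collapsing to a point each tail whose marked
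points have total weight at most $1$. Its exceptional divisors are the
boundary divisors $D_J$ with $|J|\ge 3$ and $a_J\le 1$. We call these
subsets $J\subset[n]$ \emph{exceptional}. Observe that $a_J\le 1$
implies $a_{J^c}>1$, and hence $|J^c|\ge 2$.

\subsection{Tautological divisors on $\Mzs$}\label{sec-divisors}

Let $S$ be a finite set with $|S|\ge 4$, and let $\Mzs$ be the moduli
space of stable rational curves marked by $S$. Let $K$ be its canonical
class, $\psi_s$ the cotangent class at $s\in S$, and
$\psi=\sum_s\psi_s$. For $2\le|I|\le|S|-2$, the \emph{boundary divisor}
$D_I=D_{I^c}$ parameterizes curves with a node separating $I$ from
$I^c$. The boundary divisors span the Picard group (\cite{Keel}).
We extend the notation by
\[
	D_{\{s\}}=D_{S\setminus\{s\}}=-\psi_s .
\]
\emph{In sums, $I$ ranges over the nonempty proper subsets of $S$,
and $I$ and $I^c$ are counted separately.}

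The canonical class is $\psi$ minus twice the total boundary
(\cite[Proposition 2]{Pandharipande}, \cite[Lemma 1]{FarkasGibney}).
In our notation this reads
\begin{equation}\label{eqn-canonical}
	K+\psi=-\sum_I D_I .
\end{equation}
For $i\ne j$, the class $\psi_i+\psi_j$ is the sum of the boundary
divisors separating $i$ from $j$ (\cite{ArbarelloCornalba}; see
\cite[Section 2.3]{Fedorchuk2}). This reads
\begin{equation}\label{eqn-keel}
	R_{ij}:=\sum_{i\in I,\ j\notin I}D_I=0,
\end{equation}
which also holds for $i=j$, when the sum is empty.

Let $T=\{j,k\}\subset S$, where $j=k$ is allowed. For every $i\in S$,
\begin{equation}\label{eqn-psi}
	\sum_{i\in I,\ I\cap T=\emptyset}D_I
	=\tfrac12(R_{ij}+R_{ik}-R_{jk})=0 .
\end{equation}
Indeed, a partition $I\sqcup I^c$ is counted twice in
$R_{ij}+R_{ik}-R_{jk}$ if it separates $i$ from both $j$ and $k$,
and zero times otherwise.

Call a class an \emph{effective boundary} if it is a combination of
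boundary divisors with nonnegative coefficients. Call it a
\emph{positive boundary} if it has such an expression in which every
boundary divisor has a positive coefficient.

\begin{lemma}\label{lem-psi}
Each $\psi_i$ is a positive boundary. In particular $\psi_i\ne 0$.
\end{lemma}

\begin{proof}
If $|T|=2$ and $i\notin T$, then \eqref{eqn-psi} expresses $\psi_i$ as
the sum of the boundary divisors separating $i$ from $T$. Every boundary
divisor occurs for some such $T$. Take the average over $T$.
\end{proof}

\subsection{Restriction to boundary strata}\label{sec-strata}

Let $[n]=\bigsqcup_{s\in S}N_s$ be a partition into at least four
nonempty parts. It gives an \emph{attaching map}
$\iota:\Mzs\to\Mzn$, which glues a fixed tail marked by $N_s$ at the
point $s$, or relabels $s$ if $|N_s|=1$. With the convention above, the
usual restriction formulas say that for every nonempty proper subset
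$J\subset[n]$,
\begin{equation}\label{eqn-restriction}
	\iota^*D_J=
	\begin{cases}
	D_I,& J=\bigcup_{s\in I}N_s\text{ for some }I\subset S,\\
	0,& J\text{ is not a union of parts.}
	\end{cases}
\end{equation}
In particular $\iota^*$ depends only on the partition. A closed boundary
stratum of positive dimension, possibly $\Mzn$ itself, is a product
$\prod_v\overline{M}_{0,S_v}$ with $|S_v|\ge 4$. Any class $G$ on $\Mzn$
restricts to it as $\sum_v\mathrm{pr}_v^*\iota_v^*G$, where the
$\iota_v$ are attaching maps. For these facts see
\cite[Sections 2.1 and 3.1]{Fedorchuk2}. They imply a well-known
criterion.

\begin{lemma}\label{lem-nef}
If $\iota^*G$ is an effective boundary for every attaching map $\iota$,
then $G$ is nef.
\end{lemma}

\begin{proof}
Let $B\subset\Mzn$ be an irreducible curve, and take the smallest closed
stratum containing it. Each $\mathrm{pr}_v(B)$ meets the interior
$M_{0,S_v}$, so each $\mathrm{pr}_v^*\iota_v^*G$ has nonnegative degree
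on $B$.
\end{proof}


\section{Proof of the Theorem}\label{sec-proof}

Both sides of Theorem \ref{thm-intro} are points when $n=3$, so let
$n\ge 4$. For $b,m\in\QQ^S$, define a class on $\Mzs$ by
\begin{equation}\label{eqn-P}
	P(b,m)=K+\psi-\sum_I(m_I-2)(1-b_I)_+\,D_I .
\end{equation}
On $\Mzn$, put $P=P(\cA,\one)$, where $\one=(1,\dots,1)$.

\begin{proof}[Proof of Theorem \ref{thm-intro}]
In the definition of $P$, the set $I=\{i\}$ contributes
$-(1-a_i)\psi_i$. Sets with $|I|=2$ or $a_I>1$ contribute nothing. Hence
\[
	K_{\Mzn}+\sum_{i=1}^n a_i\psi_i=P+E,\qquad
	E=\sum_{J\text{ exceptional}}(|J|-2)(1-a_J)D_J .
\]
Propositions \ref{prop-descent} and \ref{prop-ample} below show that
$P=\varphi^*L$ for an ample class $L$ on $\Mza$. Adding an effective
exceptional divisor to a pull-back does not change its sections
(\cite[Lemma 7.11]{Debarre}). So for $l$ sufficiently divisible,
\[
	H^0(\Mzn,\cO(l(P+E)))=H^0(\Mza,\cO(lL)),
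\]
compatibly with products. Taking $\proj$ gives the theorem.
\end{proof}

Both propositions rest on the following description of $P$ on the
boundary strata.

\begin{proposition}\label{prop-dichotomy}
Let $\iota:\Mzs\to\Mzn$ be an attaching map for the partition
$(N_s)_{s\in S}$, and put $b_s=\min(1,a_{N_s})$.
\begin{enumerate}
	\item If $b_S\le 2$, then $\varphi\circ\iota$ is constant and
	$\iota^*P=0$.
	\item If $b_S>2$, then $\iota^*P$ is a positive boundary.
\end{enumerate}
\end{proposition}

The two cases follow from a single identity. All probabilities below
are rational.

\begin{lemma}\label{lem-average}
Let $T$ be a random subset of $S$ with one or two elements. Then for all
$b,m\in\QQ^S$,
\[
	P(b,m)=\sum_I(m_I-2)\,u_I\,D_I,\qquad
	u_I:=\Pr(I\cap T=\emptyset)-(1-b_I)_+ .
\]
\end{lemma}

\begin{proof}
First fix $T=\{j,k\}$, possibly with $j=k$. A subset of $S$ misses $T$,
contains $T$, or separates $j$ from $k$. Complementation exchanges the
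first two kinds. So \eqref{eqn-canonical} and \eqref{eqn-keel} give
\[
	K+\psi=-2\sum_{I\cap T=\emptyset}D_I-2R_{jk}
	=-2\sum_{I\cap T=\emptyset}D_I .
\]
Adding $m_i$ times \eqref{eqn-psi} for each $i\in S$, we obtain
\[
	K+\psi=\sum_{I\cap T=\emptyset}(m_I-2)D_I .
\]
Now take the expectation over $T$ and substitute into \eqref{eqn-P}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-dichotomy}]
Put $m_s=|N_s|\ge 1$. If $J=\bigcup_{s\in I}N_s$, then $|J|=m_I$ and
$(1-a_J)_+=(1-b_I)_+$. Hence \eqref{eqn-canonical} and
\eqref{eqn-restriction} give
\[
	\iota^*P=P(b,m).
\]

(1) Since $b_S\le 2<a_{[n]}$, there is an $s$ with $a_{N_s}>1$.
Then $b_s=1$ and $\sum_{t\ne s}b_t\le 1$. This sum has at least three
positive terms, so $b_t<1$, and therefore $b_t=a_{N_t}$, for all
$t\ne s$. Thus the marked points outside $N_s$ have total weight at most
$1$. The tail carrying them contains the varying part of the curve and
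is collapsed by $\varphi$. So $\varphi\circ\iota$ is constant.

Let $T=\{s,t\}$ with probability $b_t$ for each $t\ne s$, and let
$T=\{s\}$ with the remaining probability $2-b_S$. Then
$\Pr(I\cap T=\emptyset)$ and $(1-b_I)_+$ are both $0$ if $s\in I$, and
both $1-b_I$ if $s\notin I$. So every $u_I$ vanishes, and $P(b,m)=0$ by
Lemma \ref{lem-average}.

\smallskip

(2) The class $P(b,m)$ is an affine function of $m$. Moreover $m$ is the
average over $s\in S$ of the vectors $\one+|S|(m_s-1)e_s$, where the
$e_s$ are the standard basis vectors. It is therefore enough to prove
that $P(b,m)$ is a positive boundary when, for some $s$, we have
$m_s\ge 1$ and $m_t=1$ for all $t\ne s$.

Scale down the weights other than $b_s$ until the total is $2$:
\[
	c_s=b_s,\qquad c_t=\lambda b_t\quad(t\ne s),\qquad
	\lambda=\frac{2-b_s}{b_S-b_s}\in(0,1).
\]
Cut a circle of circumference $2$ into half-open arcs of lengths $c_t$,
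labeled by $t\in S$. Let $T$ be the set of labels at the ends of a
uniformly random diameter. No arc is longer than $1$, so $|T|=2$ and
$\Pr(t\in T)=c_t$. By the union bound,
\[
	\Pr(I\cap T=\emptyset)\ge(1-c_I)_+\ge(1-b_I)_+ ,
\]
that is, $u_I\ge 0$ for every $I$. For singletons, $u_{\{t\}}=b_t-c_t$,
which vanishes for $t=s$. If $|I|=|S|-1$, then $I$ meets $T$ and
$b_I>1$, so $u_I=0$. Lemma \ref{lem-average} now gives
\[
	P(b,m)=(1-\lambda)\sum_{t\ne s}b_t\psi_t
	+\sum_{2\le|I|\le|S|-2}(m_I-2)\,u_I\,D_I .
\]
The first term is a positive boundary by Lemma \ref{lem-psi}. The second
is an effective boundary, because $m_I\ge|I|\ge 2$.
\end{proof}

It remains to pass from $\Mzn$ to $\Mza$. Put $L=\varphi_*P$.

\begin{proposition}\label{prop-descent}
We have $P=\varphi^*L$.
\end{proposition}

\begin{proof}
Since $\varphi$ is birational, we can write
$P-\varphi^*L=\sum r_JD_J$, with $J$ running over the exceptional sets.
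Suppose that some $r_J\ne 0$, and choose such a $J$ minimal under
inclusion. Partition $[n]$ into $N_s=J^c$ and the singletons of $J$, and
let $\iota$ be an attaching map for this partition. Here
$b_S=1+a_J\le 2$, so $\iota^*(P-\varphi^*L)=0$ by
Proposition \ref{prop-dichotomy}(1).

No exceptional set contains $J^c$, because $a_{J^c}>1$. So an
exceptional set is a union of parts only if it is contained in $J$.
By \eqref{eqn-restriction} and the minimality of $J$, we get
$\iota^*(P-\varphi^*L)=-r_J\psi_s$. This is nonzero by
Lemma \ref{lem-psi}, a contradiction.
\end{proof}

\begin{proposition}\label{prop-ample}
The class $L$ is ample on $\Mza$.
\end{proposition}

\begin{proof}
Fix an ample class $H$ on $\Mza$. For rational $\epsilon>0$, put
\[
	G=P-\epsilon\varphi^*H=\varphi^*(L-\epsilon H).
\]
Let $\iota$ be an attaching map. In case (1) of
Proposition \ref{prop-dichotomy}, $\iota^*G=0$. In case (2), $\iota^*P$
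is a positive boundary and $\iota^*\varphi^*H$ is some combination of
boundary divisors, so $\iota^*G$ is an effective boundary for all small
$\epsilon$. As $[n]$ has finitely many partitions, one $\epsilon$ works
for every $\iota$.

By Lemma \ref{lem-nef}, $G$ is nef. Since $\varphi$ is surjective,
$L-\epsilon H$ is nef too. Hence $L$ is the sum of a nef class and an
ample class, and so it is ample (\cite[Corollary 1.4.10]{Lazarsfeld}).
\end{proof}

\begin{remark}
The vector $m$ accounts for a correction term in \cite{Moon2}.
Raising $m_s$ by one adds $-\sum_{I\ni s}(1-b_I)_+D_I$ to $P(b,m)$.
For $b_S>2$ this is the pull-back of the divisor $C_s$ of
\cite[Theorem 1]{Fedorchuk1}, which Moon meets on restricting to loci of
coincident sections. In the proof above, the choice $c_s=b_s$ removes
the need to treat it separately.
\end{remark}

\end{document}
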